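\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\es}{\slashed{\varepsilon}}
\newcommand{\ns}{\slashed{n}}
\newcommand{\ks}{\slashed{k}}
\newcommand{\Ps}{\slashed{P}}
\newcommand{\qs}{\slashed{q}}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}
\begin{frontmatter}

\title{Two-Loop Fermionic QED Corrections to Hard-Collinear
Bremsstrahlung in Bhabha Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the complete fermionic two-loop corrections to the amplitude for
$e^-e^+\to e^-e^+\gamma$ in the limit where the hard photon is collinear to one
of the leptons. The dependence on the ratio of the relative transverse momentum
to the electron mass is exact. The corrections are fixed by non-radiative
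amplitudes and by a two-loop massive splitting amplitude. We obtain the latter
for all helicities, and for both initial- and final-state radiation, as a
one-fold integral of the vacuum polarization times elementary functions. The
formula holds for hadrons and for leptons of any mass in the loop, and it gives
the terms with the largest number of closed loops at every higher order. We apply
it also to $e^-e^+\to\mu^-\mu^+\gamma$, where two lepton masses enter.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Meson factories normalize their cross sections to large-angle Bhabha scattering,
so the theoretical error on this process enters their measurements directly. Many
of the selected events contain a hard photon, radiated mostly at a small angle to
a lepton. In this region the electron mass cannot be dropped, however high the
beam energy, because the invariant mass of the lepton-photon pair can be
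comparable to $m_e$.

The Monte Carlo generators used by the experiments are tested against fixed-order
calculations (see Ref.~\cite{review} for a review). Actis, Mastrolia and Ossola
obtained the one-loop corrections to $e^-e^+\to e^-e^+\gamma$ and
$e^-e^+\to\mu^-\mu^+\gamma$ numerically, with finite masses~\cite{AMO}. Such
corrections are now part of a fully differential NNLO prediction for Bhabha
scattering~\cite{Banerjee}. Their collinear limit was studied in
Ref.~\cite{Antonelli}, and it is described by the one-loop massive splitting
function of Engel, Signer and Ulrich~\cite{ESU}. The soft limit is known to all
orders at next-to-leading power~\cite{Engel}.

Going to N$^3$LO requires the radiative amplitude at two loops. Its diagrams form
three gauge-invariant sets: {\em i}) photonic diagrams; {\em ii}) diagrams with
vacuum polarization insertions; {\em iii}) light-by-light diagrams, in which the
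photon is emitted from a closed loop. The last two sets make up the fermionic
corrections.

For massless electrons, two-loop results exist for
$e^-e^+\to\gamma\gamma^*$~\cite{massless} and for the splitting
amplitudes~\cite{twoloopsplit}. The mass can be restored in these
results~\cite{massification} only when all invariants are much larger than
$m_e^2$, which excludes the collinear region. Set {\em ii}) can be treated
numerically, with finite masses, by the automated dispersive method of
Ref.~\cite{disperon}. Fang et al.~\cite{Fang} have done so for the initial-state
corrections to $e^-e^+\to\mu^-\mu^+\gamma$, for photons tagged at large angles and
omitting set {\em iii}). They list the two-loop extension of the massive
collinear limit of Ref.~\cite{ESU} among the calculations still to be done.

In this letter we carry out that extension for the fermionic corrections. We show
that set {\em iii}) is power suppressed in the collinear limit, and we calculate
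set {\em ii}) analytically. The main result is the two-loop splitting amplitude of
Eqs.~\eqref{eq:main} and~\eqref{eq:onefold}, which to our knowledge is new.
Together with the known non-radiative amplitudes~\cite{nonrad}, it determines all
fermionic two-loop corrections to hard-collinear bremsstrahlung in Bhabha
scattering. Set {\em i}) is not computed here. Our tools are standard: the
dispersive treatment of vacuum polarization~\cite{KKKS}, collinear power counting
and Ward identities~\cite{CSS}, and light-front spinors~\cite{LB}.

The same formula gives the $l$-loop terms with $l-1$ closed loops for every $l$.
It also applies to $e^-e^+\to\mu^-\mu^+\gamma$, for which we work out the electron
loop in radiation off a muon.

Section~\ref{sec:calc} contains the derivation and its checks. In
Section~\ref{sec:res} we reduce the result to one-fold integrals and specialize it
to the two processes. We conclude in Section~\ref{sec:end}.

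\section{Calculation of Radiative Corrections}\label{sec:calc}

\subsection{Conventions and Leading Order Amplitude}

Let the photon, of momentum $k$, be collinear to an outgoing lepton of momentum $p$
and mass $m$, and put $P=p+k$. With a light-like vector $n$ pointing away from the
pair, we define
\begin{equation}
\Delta=P^2-m^2=2p\cdot k,\qquad z=\frac{n\cdot p}{n\cdot P},\qquad
\tilde P=P-\frac{\Delta}{2n\cdot P}\,n ,
\end{equation}
so that $\tilde P^2=m^2$. A bar over a fraction denotes its complement, as in
$\bar z=1-z$. The label $\perp$ refers to components orthogonal to $k$ and $n$.
With $p_\perp^2=-p_T^2$, the mass-shell condition reads
\begin{equation}
M^2\equiv m^2+p_T^2=z\Delta/\bar z .
\end{equation}

We take $m$ and $p_T$ of order $\kappa\ll1$, in units of $\sqrt s$, at fixed $z$.
No hierarchy is assumed among $m$, $p_T$ and the masses in the closed loops.
Merging $p$ and $k$ into $\tilde P$, with $O(\kappa^2)$ shifts of the other
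momenta, defines a non-radiative process, which we require to be at large angle.
Its amplitude is $\cM_4$. The radiative amplitude $\cM_5$ is of order $1/\kappa$,
and we neglect terms of order $\kappa^0$. Logarithms are ignored in this counting.

Final-state radiation has $0<z<1$ and $\Delta>0$. Initial-state radiation follows
from $p\to-p$. It has $\Delta<0$ and $z=1/(1-x)>1$, where $x$ is the energy
fraction of the photon. The remaining legs follow by charge conjugation.

The polarization vector of the outgoing photon satisfies
$k\cdot\varepsilon=n\cdot\varepsilon=0$. We write $S(q)=1/(\qs-m)$,
$\bar u=\bar u(p)$, $\chi=\bar u\ns$, and
\begin{equation}
\eta=2p\cdot\varepsilon,\qquad B=m+\slashed{p}_\perp,\qquad
U=\frac{\bar z}{z}\,B\es,\qquad T=\eta+U .
\end{equation}
Note that $B^{-1}=(2m-B)/M^2$. Decomposing an arbitrary vector $q$ along $k$, $n$
and $\perp$, and using $\ns\es\ns=\ks\es\ks=0$, one finds
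\begin{equation}\label{eq:id}
\ns(\qs+m)\es(\qs+\ks+m)\ns
=2\ns\left[2\,(n\cdot q)(q\cdot\varepsilon)+(n\cdot k)(\qs_\perp+m)\es\right].
\end{equation}
Since $\bar u=\chi(\slashed{p}+m)/(2n\cdot p)$, the case $q=p$ gives
\begin{equation}\label{eq:tree}
\bar u\,\es\,S(P)\,\ns=\chi\,T/\Delta .
\end{equation}

Up to relative corrections of order $\kappa$, a collinear row spinor $J$ equals
$J\ns(\slashed{\tilde P}+m)/(2n\cdot P)$. If $J\ns=\chi\,\cS$, its contribution to
the amplitude is therefore
\begin{equation}\label{eq:fact}
\cM_5^{h'}=e\sqrt z\,\sum_h\cS_{h'h}\,\cM_4^{h}.
\end{equation}
Here $h,h'$ are light-front helicities, on which the transverse Dirac matrices act
as anti-Hermitian $2\times2$ matrices, and an overall sign is absorbed in $e$. At
leading order the splitting amplitude is $\cS^{(0)}=T/\Delta$.

For the spin sums we set
$\langle A,A'\rangle=\frac12\sum_\varepsilon\mathrm{tr}\,AA'^\dagger$. From
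$\sum_\varepsilon|\eta|^2=4p_T^2$ and $BB^\dagger=M^2$ we get
\begin{gather}
\langle T,T\rangle=\frac{2\Delta}{z}\,\cP_0,\qquad
\cP_0=\frac{1+z^2}{\bar z}-\frac{2m^2}{\Delta},\nonumber\\
\langle U,T\rangle=\frac2z\,(\Delta-\bar zm^2),\qquad
\langle mB\es B^{-1},T\rangle=\langle m\es,T\rangle=\frac{2\bar zm^2}{z}.
\label{eq:sums}
\end{gather}
The first line gives the familiar leading order result~\cite{BFK},
$\sum|\cM_5|^2=(2e^2/\Delta)\,\cP_0\sum|\cM_4|^2$.

\subsection{Factorization of the Virtual Corrections}\label{sec:fact}

Charge and masses are renormalized on shell, and closed loops with three photons
cancel by Furry's theorem. We use the standard characterization of leading
collinear regions~\cite{CSS}: the collinear subgraph is joined to the hard one by
a single lepton line and by longitudinally polarized photons. A term of order
$1/\kappa$ arises only if the real photon leaves the collinear subgraph.

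This disposes of set {\em iii}). To contribute, the closed loop would have to lie
entirely in the collinear subgraph. However, its three virtual photons end on the
two open lepton lines, and one of these lines receives a single photon. That
photon carries a hard momentum, fixed by the external legs, into the closed loop.
Set {\em iii}) is therefore at most of order $\kappa^0$.

For set {\em ii}) we write the photon propagator as
$-ig^{\mu\nu}[1+\Pi(q^2)]/q^2$, with $\Pi(0)=0$. Longitudinal terms drop out by
current conservation. For one loop of a lepton of mass $m_f$,
\begin{equation}\label{eq:Pi1}
\Pi_1(-Q^2)=\frac{2\alpha}{\pi}\int_0^1dw\,w\bar w\,
\ln\Bigl(1+\frac{w\bar w\,Q^2}{m_f^2}\Bigr).
\end{equation}
In general $\Pi$ may be any leptonic or hadronic insertion, or a finite product of
them. It satisfies
\begin{equation}\label{eq:disp}
\frac{\Pi(q^2)}{q^2}=\int d\lambda^2\,\frac{\sigma(\lambda^2)}{q^2-\lambda^2+i0},
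\qquad \sigma(\lambda^2)=-\frac{\mathrm{Im}\,\Pi(\lambda^2+i0)}{\pi\lambda^2}.
\end{equation}
It is thus enough to treat one-loop diagrams with a photon of mass $\lambda$. We
abbreviate
\begin{equation}
\int_\ell\equiv-ie^2\int\frac{d^d\ell}{(2\pi)^d}\,\frac1{\ell^2-\lambda^2}.
\end{equation}

Let $H$ be the non-radiative tree amplitude with the spinor of the collinear lepton
removed. The virtual photon can have no end, two ends or one end on that lepton.
Diagrams of the first kind, and the wave-function factors, equal $\cS^{(0)}$ times
the corresponding terms of $\cM_4$. Diagrams of the second kind give $X\,S(P)H$,
where
\begin{gather}
X=\int_\ell\bar u\gamma^\mu S(p+\ell)\es S(P+\ell)\gamma_\mu
+\bar u\es S(P)\,[\Sigma(P)-\delta m],\label{eq:X}\\
\Sigma(P)=\int_\ell\gamma^\mu S(P+\ell)\gamma_\mu .\nonumber
\end{gather}

The third kind includes the two-photon-exchange boxes and pentagons. Denote by
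$G^\mu(\ell)$ the sum of all insertions of the virtual photon into $H$, excluding
the collinear leg. It obeys the Ward identity
\begin{equation}\label{eq:ward}
\ell_\mu G^\mu(\ell)=H .
\end{equation}
Indeed, the insertion on the other end of the same open line gives $H$, and the two
insertions on the other open line cancel. This remains true if the exchanged photon
in $H$ is dressed, so all placements of vacuum polarization are covered.
Subtracting $\cS^{(0)}$ times the diagrams of the same kind in $\cM_4$ leaves
\begin{gather}
Y=\int_\ell\bigl(J_\mu^{\rm in}+J_\mu^{\rm out}\bigr)G^\mu ,\qquad
J_\mu^{\rm in}=\bar u\gamma_\mu S(p+\ell)\es S(P+\ell),\nonumber\\
J_\mu^{\rm out}=\bar u\es S(P)\gamma_\mu
\bigl[S(P+\ell)-S(\tilde P+\ell)\bigr].
\end{gather}
The last bracket equals $-S(\tilde P+\ell)\,\ns\,S(P+\ell)\,\Delta/(2n\cdot P)$.
Hence both currents contain two lepton propagators that depend on $\ell$. We now go
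through the regions of the loop momentum in $Y$.

\begin{itemize}
\item If $\ell$ is hard, or collinear to another leg, both propagators are far off
shell and the contribution is at most of order $\kappa^0$.

\item If $\ell\sim\kappa$ is soft, the measure gives $\kappa^4$, the photon
$\kappa^{-2}$, each current $\kappa^{-1}$, and $G^\mu$ gives $\kappa^{-1}$. The
product is $\kappa^0$. A soft internal lepton gives at most the same order.

\item For still softer photons at wide angle, $J^{\rm in}_\mu$ and
$-J^{\rm out}_\mu$ become $\bar u\es(\Ps+m)/(2P\cdot\ell+\Delta)$ times
$p_\mu/p\cdot\ell$ and $P_\mu/P\cdot\ell$, respectively. They cancel at leading
power because $p\simeq zP$.

\item There is no Glauber pinch. Since $z>0$, the poles of the two propagators in
the small light-cone component of $\ell$ lie on the same side of the contour, for
both initial- and final-state radiation.

\item If $\ell$ is collinear to $P$, the measure gives $\kappa^4$ and the three
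denominators $\kappa^{-6}$. The numerator is of order $\kappa$ for the component of
the current along $P_\mu$, and of order $\kappa^2$ otherwise.
\end{itemize}

Only the last region reaches $1/\kappa$. In it we may replace $J_\mu$ by
$\ell_\mu\,(n\cdot J)/(n\cdot\ell)$, and Eq.~\eqref{eq:ward} yields
\begin{equation}\label{eq:Y}
Y=\int_\ell\frac{n\cdot J^{\rm in}+n\cdot J^{\rm out}}{n\cdot\ell}\;H+O(\kappa^0).
\end{equation}
The error is uniform in $\lambda$. For $\kappa\ll\lambda\lesssim1$ the collinear
region has $\ell_\perp\sim\lambda$, and the neglected terms scale as
$\lambda^4\cdot\lambda^2/\lambda^6$. For $\lambda\gg1$ the photon decouples. The
integration in Eq.~\eqref{eq:disp} therefore adds only logarithms to the error.

We conclude that Eq.~\eqref{eq:fact} holds for these corrections, with a
contribution $\delta\cS$ of the massive photon given by
\begin{equation}\label{eq:def}
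\chi\,\delta\cS=X\,S(P)\,\ns
+\int_\ell\frac{n\cdot J^{\rm in}+n\cdot J^{\rm out}}{n\cdot\ell}\,\ns .
\end{equation}

\subsection{The Splitting Amplitude}

All terms of Eq.~\eqref{eq:def} can be brought to one denominator. Take
$q_0^2=m^2$, $q_1^2=m^2+\Delta$ and $(q_1-q_0)^2=0$. Then
$q_v=q_0+v(q_1-q_0)$ satisfies $q_v^2=m^2+v\Delta$. With Feynman parameters
$\bar y$ for the photon and $y\bar v$, $yv$ for the two leptons,
\begin{equation}\label{eq:master}
\int_\ell\frac{N(\ell)}{[(q_0+\ell)^2-m^2]\,[(q_1+\ell)^2-m^2]}
=-\frac{\alpha}{4\pi}\int_0^1dy\int_0^1dv\;\frac{y\,N(-y\,q_v)}{\cD},
\end{equation}
where
\begin{equation}
\cD(y,v)=\bar y\,(Q^2+\lambda^2),\qquad
Q^2=\frac{y^2m^2}{\bar y}-yv\Delta-i0 .
\end{equation}
This holds for numerators that are at most linear in $\ell_\perp$ and otherwise
depend only on $n\cdot\ell$. No tensor terms arise from $n\cdot\ell$, because
$n^2=0$. Below, $\iint$ stands for the integral over the unit square in $y$ and
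$v$.

{\em The current $J^{\rm in}$.} Here $q_0=p$ and $q_1=P$, so that
$n\cdot\ell\to-y\zeta\,n\cdot P$ with
\begin{equation}
\zeta=z+\bar zv>0 .
\end{equation}
The numerator is given by Eq.~\eqref{eq:id} with $q=p+\ell$, that is
$n\cdot q\to(z-y\zeta)\,n\cdot P$ and $q_\perp\to\bar yp_\perp$. Using
$\bar y\slashed{p}_\perp+m=\bar yB+ym$, we find
\begin{equation}\label{eq:in}
\delta\cS^{\rm in}=\frac{\alpha}{2\pi}\iint\frac1{\cD}
\Bigl[\frac{\bar yz}{\zeta}\,T-y\bar y\,\eta+\frac{\bar zy}{\zeta}\,m\es\Bigr].
\end{equation}

{\em The current $J^{\rm out}$.} Now $q_0=\tilde P$, $q_1=P$ and
$n\cdot\ell\to-y\,n\cdot P$. Between two factors $\ns$, the numerator of either
propagator gives $2n\cdot(P+\ell)$. The two denominators differ by
$\Delta\,n\cdot(P+\ell)/n\cdot P$. With Eq.~\eqref{eq:tree} this gives
\begin{equation}\label{eq:out}
\delta\cS^{\rm out}=-\frac{\alpha}{2\pi}\iint\frac{\bar y^2}{\cD}\,T .
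\end{equation}
For $\lambda>0$, both integrands are regular at $y=0$. No rapidity regulator is
needed, and the prescription for the pole at $n\cdot\ell=0$ is irrelevant.

{\em Vertex and self-energy.} We introduce the gauge-invariant structures
$F_1=\es\ks$ and $F_2=\eta\ks-\Delta\es$. The Dirac equation gives
\begin{gather}
\bar u\es(\Ps+m)=\bar u(\eta+F_1),\qquad
\bar u\ks\es\slashed{p}=\bar u(F_2-mF_1),\nonumber\\
\bar uF_1(\Ps+m)=\bar u(2mF_1-F_2),\qquad
\bar uF_2(\Ps+m)=-\Delta\,\bar uF_1 .\label{eq:dirac}
\end{gather}
Let $\doteq$ denote equality up to a multiple of $\bar u\es$. In the vertex, the
terms quadratic in the shifted loop momentum are such a multiple. The rest is
Eq.~\eqref{eq:master}, with $q=\bar yp-yvk$ in the numerator
\begin{equation}
\bar u\gamma^\mu(\qs+m)\es(\qs+\ks+m)\gamma_\mu\doteq
2\bar u\bigl[m(1-y^2)\,\eta+m\bar y\,F_1-\bar y(1-yv)\,F_2\bigr].
\end{equation}
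Up to a multiple of $\Ps-m$, the subtracted self-energy is
\begin{equation}
\frac{\alpha}{4\pi}\int_0^1dy\,(4m-2\bar y\Ps)\ln\frac{\cD(y,0)}{\cD(y,1)}
=\frac{\alpha\Delta}{4\pi}\iint\frac{y\bar y\,(4m-2\bar y\Ps)}{\cD}.
\end{equation}
Since $4m-2\bar y\Ps=2m(1+y)-2\bar y(\Ps-m)$, it contributes
\begin{equation}
\bar u\es S(P)[\Sigma(P)-\delta m]\doteq
\frac{\alpha}{2\pi}\iint\frac{m\,y(1-y^2)}{\cD}\,\bar u(\eta+F_1).
\end{equation}
The terms in $\eta$ cancel in the sum, and we obtain
\begin{equation}\label{eq:Xres}
X=\frac{\alpha}{2\pi}\iint\frac{y\bar y}{\cD}\;
\bar u\bigl[\,my\,F_1+(1-yv)\,F_2\bigr].
\end{equation}
This is an exact equality, because the omitted multiple of $\bar u\es$, which
contains all ultraviolet poles, vanishes. To see this, set $\varepsilon=k$. Then
$F_1=F_2=0$, and Eq.~\eqref{eq:X} becomes
$\bar u[\Sigma(p)-\Sigma(P)]+\bar u[\Sigma(P)-\delta m]=0$. For $\lambda=0$,
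Eq.~\eqref{eq:Xres} is the half-off-shell vertex familiar from Compton
scattering~\cite{AB}.

The steps that led to Eq.~\eqref{eq:tree} give $\bar uF_1\ns=\chi U$ and
$\bar u\ks\ns=(\bar z/z)\chi B$, and hence $\bar uF_2\ns=\chi UB$. Moreover,
$U(2m-B)=\Delta\,B\es B^{-1}$. With Eq.~\eqref{eq:dirac}, the first term of
Eq.~\eqref{eq:def} then gives
\begin{equation}\label{eq:SX}
\delta\cS^{X}=\frac{\alpha}{2\pi}\iint\frac{y\bar y}{\cD}
\bigl[\,my\,B\es B^{-1}-(1-yv)\,U\bigr].
\end{equation}

We now add Eqs.~\eqref{eq:in}, \eqref{eq:out} and~\eqref{eq:SX}, using
$z/\zeta=1-\bar zv/\zeta$ and $T-\eta=U$. The terms $\pm y\bar y\,U/\cD$ cancel,
and the result is
\begin{equation}\label{eq:main}
\boxed{\;\delta\cS=\frac{\alpha}{2\pi}
\Bigl[-K_1\,T+mK_2\,B\es B^{-1}+K_3\,U+mK_4\,\es\Bigr]\;}
\end{equation}
with
\begin{equation}\label{eq:K}
K_i=\iint f_i\;\varphi(Q^2),\qquad
(f_1,f_2,f_3,f_4)=\Bigl(\frac{\bar zv}{\zeta},\;y^2,\;y^2v,\;
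\frac{\bar zy}{\bar y\zeta}\Bigr),
\end{equation}
and $\varphi=1/(Q^2+\lambda^2)$. The photon mass appears nowhere else, so the
dispersive integral follows at once from Eq.~\eqref{eq:disp}. For a vacuum
polarization insertion,
\begin{equation}\label{eq:phi}
\varphi(Q^2)=\frac{\Pi(-Q^2)}{Q^2}.
\end{equation}
All four integrals then converge in four dimensions, because $\varphi$ is regular
at $Q^2=0$ and $\Pi$ grows only logarithmically as $y\to1$.

The choice $\Pi=\Pi_1$ gives the fermionic two-loop splitting amplitude
$\cS^{(2,f)}$. More generally, an $l$-loop diagram with $l-1$ closed loops retains
one loop when these are shrunk to points. The argument against set {\em iii}) is
unchanged by dressing its photons, so only chains of insertions contribute to the
splitting amplitude at this order. They are given by $\Pi=\Pi_1^{\,l-1}$. Finally,
$\varphi=1/(Q^2+\lambda^2)$ with $\lambda\to0$ gives the one-loop amplitude
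$\cS^{(1)}$, whose unpolarized interference is the quantity computed in
Ref.~\cite{ESU}.

\subsection{Real Soft-Photon Corrections and Known Limits}\label{sec:checks}

Each of the four terms in Eq.~\eqref{eq:main} can be tested against an independent
result.

The first test is the cancellation of infrared logarithms. For $\lambda\to0$ only
$K_1$ diverges, at $y=0$. Since $\int_0^1dv\,\bar z/\zeta=-\ln z$,
\begin{equation}
\cS^{(1)}=-\frac{\alpha}{2\pi}\,\ln z\,\ln\frac{m^2}{\lambda^2}\;\cS^{(0)}
+\text{finite}.
\end{equation}
In the real soft-photon factor~\cite{YFS}, the replacement of $\tilde P$ by
$p\simeq z\tilde P$ adds $\ln z$ to each logarithm $\ln(p\cdot p_j)$. By charge
conservation the factor changes by $(\alpha/\pi)\ln z\,\ln(m^2/\lambda^2)$. This
cancels the virtual logarithm in the cross section.

Next, put $m=\lambda=0$ and continue $1/\cD$ to $d=4-2\epsilon$, where it becomes
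$\Gamma(1+\epsilon)\cD^{-1-\epsilon}$. In the $\overline{\rm MS}$ normalization,
$K_1$ and $K_3$ give
\begin{equation}
\cS^{(1)}=\frac{\alpha}{2\pi\Delta}\Bigl\{\Bigl[\Bigl(\frac1\epsilon
-\ln\frac{-\Delta}{\mu^2}\Bigr)\ln z+\Li_2\Bigl(1-\frac1z\Bigr)\Bigr]T
-\frac U2\Bigr\}.
\end{equation}
This is the Abelian part of the massless one-loop splitting
amplitude~\cite{oneloopsplit}, including its rational term.

For a soft photon, $\Delta=O(\bar z)$ and $\cS^{(0)}=O(1/\bar z)$. With
Eq.~\eqref{eq:phi}, the only correction of order $\bar z^0$ is the $K_2$ term. It
is the Pauli coupling of an anomalous magnetic moment
\begin{equation}\label{eq:g2}
a=\frac\alpha\pi\,m^2K_2\big|_{\Delta=0}
=\frac\alpha\pi\int_0^1dy\,\bar y\;\Pi\Bigl(-\frac{y^2m^2}{\bar y}\Bigr).
\end{equation}
This is the known vacuum polarization contribution to $a$~\cite{LPR}. The absence
of other terms at this power agrees with Ref.~\cite{Engel}.

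Lastly, let $z\to\infty$ at fixed $\Delta<0$, so that the photon takes almost all
the energy of an incoming lepton. The factor $\bar z/\zeta$ produces $-\ln z$ from
the endpoint $v=1$. The $K_1$ and $K_4$ terms combine into
\begin{equation}
\chi\,\delta\cS\to\bar u\es S(P)\,\omega\,\ns\,\ln z,\qquad
\omega=\frac{\alpha}{2\pi}(\Ps-m)\int_0^1dy\,\frac{\bar y\Ps+m}{\cD(y,1)} .
\end{equation}
The matrix $\omega$ is the electron Regge trajectory in QED with a massive
photon~\cite{GGLMZ}, with its full dependence on $m$ and $\lambda$.

\section{Analytic Results}\label{sec:res}

One more integration in Eq.~\eqref{eq:K} can be done for arbitrary $\Pi$. We trade
$v$ for $Q^2$, with
\begin{gather}
v=\frac1\Delta\Bigl(\frac{m^2y}{\bar y}-\frac{Q^2}{y}\Bigr),\qquad
\zeta=\frac{\bar z\,R}{y\bar y\Delta},\nonumber\\
R(y)=-p_T^2\,y^2+(M^2+Q^2)\,y-Q^2 .
\end{gather}
The Jacobian is $1/(y|\Delta|)$, and $R>0$ inside the domain. The functions $f_i/y$
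become $1/y-M^2\bar y/R$, $y$, $(m^2y^2/\bar y-Q^2)/\Delta$ and $\Delta\,y/R$.
Their primitives are
\begin{align}
W_1&=\ln y-M^2(I_0-I_1), & W_2&=\tfrac12y^2,\nonumber\\
W_3&=-\frac{m^2\bigl(\ln\bar y+y+\frac12y^2\bigr)+Q^2y}{\Delta}, &
W_4&=\Delta\,I_1 .
\end{align}
Here $I_0$ and $I_1$ are the primitives of $1/R$ and $y/R$,
\begin{equation}
I_0=\frac1\rho\ln\frac{\rho-R'}{\rho+R'},\qquad
I_1=\frac{(M^2+Q^2)\,I_0-\ln R}{2p_T^2},
\end{equation}
with $R'=dR/dy$ and $\rho^2=(M^2+Q^2)^2-4p_T^2Q^2$.

The limits on $y$ come from $0\le v\le1$. For $Q^2>0$ they are the solutions of
$v=1$ and $v=0$ in the unit interval. Negative $Q^2$ occurs only for $\Delta>0$,
and then both limits solve $v=1$. With $r=[(Q^2-\Delta)^2+4P^2Q^2]^{1/2}$,
\begin{equation}
y_+=\frac{2Q^2}{Q^2-\Delta+r},\qquad
y_-=\begin{cases}
\dfrac{2Q^2}{Q^2+\sqrt{Q^4+4m^2Q^2}}, & Q^2>0,\\[3mm]
\dfrac{2Q^2}{Q^2-\Delta-r}, & Q^2<0 .
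\end{cases}
\end{equation}
For $\Delta<0$ one has $y_+<y_-$, which compensates the sign of $\Delta$ in
\begin{equation}\label{eq:onefold}
\boxed{\;K_i=\frac1\Delta\int_{Q_0^2}^\infty\frac{dQ^2}{Q^2}\;\Pi(-Q^2+i0)\,
\bigl[W_i(y_+)-W_i(y_-)\bigr]\;}
\end{equation}
The lower limit is $Q_0^2=0$ for initial-state radiation, which thus needs $\Pi$
only at space-like momenta. For final-state radiation it is
$Q_0^2=-(\sqrt{P^2}-m)^2$.

In the unpolarized cross section, the interference of opposite helicities $h$ in
Eq.~\eqref{eq:fact} is power suppressed by helicity conservation in $\cM_4$.
Equation~\eqref{eq:sums} then shows that the interference of $\delta\cS$ with
$\cS^{(0)}$ shifts $\cP_0$ by
\begin{equation}\label{eq:unpol}
\delta\cP=\frac\alpha\pi\,\mathrm{Re}\Bigl[-\Delta\,\cP_0\,K_1
+(\Delta-\bar zm^2)\,K_3+\bar zm^2\,(K_2+K_4)\Bigr].
\end{equation}

For the limits below we need one integral of Eq.~\eqref{eq:Pi1},
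\begin{align}
\Phi(\tau)&=\int_0^\tau\frac{dQ^2}{Q^2}\,\Pi_1(-Q^2)
=-\frac{2\alpha}{\pi}\int_0^1dw\,w\bar w\,
\Li_2\Bigl(-\frac{w\bar w\,\tau}{m_f^2}\Bigr)\nonumber\\
&\simeq\frac{\alpha}{3\pi}\Bigl[\frac12\ln^2\frac{\tau}{m_f^2}
-\frac53\ln\frac{\tau}{m_f^2}+\frac{28}9\Bigr],\qquad |\tau|\gg m_f^2 .
\label{eq:Phi}
\end{align}

\subsection{Results for $e^-e^+\to\mu^-\mu^+\gamma$}

Equation~\eqref{eq:onefold} applies with $m=m_e$ to radiation off the beams, and
with $m=m_\mu$ to radiation off the muons. In the second case the electron loop
brings in two scales. It can be simplified for $m_e^2\ll m_\mu^2,\Delta$.

Put $t=-v\Delta/m^2-i0$ and $w=y+\bar yt$, so that $Q^2=m^2yw/\bar y$, and define
\begin{equation}
(g_0,g_1,g_2)=\int_0^1dy\,\Bigl(\frac1y,\;\frac1w,\;\frac{y\bar y}{w}\Bigr)\,
\Pi_1(-Q^2).
\end{equation}
Since $t\bar y/(yw)=1/y-1/w$, Eq.~\eqref{eq:K} becomes
\begin{align}
K_1&=-\frac1\Delta\int_0^1dv\,\frac{\bar z}{\zeta}\,(g_0-g_1), &
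K_2&=\frac1{m^2}\int_0^1dv\,g_2,\nonumber\\
K_4&=\frac1{m^2}\int_0^1dv\,\frac{\bar z}{\zeta}\,g_1, &
K_3&=\frac1{m^2}\int_0^1dv\,v\,g_2 .
\end{align}
In $g_1$ and $g_2$ we may use the asymptotic form
\begin{equation}
\Pi_1\simeq\frac{\alpha}{3\pi}\Bigl[L_\mu+\ln\frac{y}{\bar y}+\ln w\Bigr],\qquad
L_\mu=\ln\frac{m_\mu^2}{m_e^2}-\frac53 .
\end{equation}
The integral $g_2$ reduces to $g_1$ and elementary terms through
$y\bar y/w=(1+t-w-t/w)/(1-t)^2$. In $g_0$ the region $Q^2\sim m_e^2$ matters. There
we add and subtract $\Pi_1(-m^2yt)$, whose integral is $\Phi(m^2t)$, and use the
asymptotic form in the difference. Up to powers of $m_e$,
\begin{align}
g_0&=\frac{\alpha}{3\pi}\Bigl[\frac12(L_\mu+\ln t)^2+\frac{31}{18}
+\frac{\pi^2}6-\Li_2\Bigl(1-\frac1t\Bigr)\Bigr],\nonumber\\
g_1&=\frac{\alpha}{3\pi}\,\frac{(L_\mu+\ln t)\ln t}{t-1},\\
g_2&=\frac1{(1-t)^2}\Bigl\{\frac{\alpha}{3\pi}\Bigl[\frac{1+t}{2}\,L_\mu
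-\frac{5+t}4-\frac{t(2+t)\ln t}{2(1-t)}\Bigr]-t\,g_1\Bigr\}.\nonumber
\end{align}
The pole of $g_2$ at $t=1$ cancels, leaving $\alpha L_\mu/(18\pi)$. At $t=0$,
Eq.~\eqref{eq:g2} gives
$a=(\alpha/\pi)^2\,[\frac13\ln(m_\mu/m_e)-\frac{25}{36}]$, which is the known
electron-loop contribution to the muon anomaly~\cite{LPR}.

\subsection{Results for $e^-e^+\to e^-e^+\gamma$}

All four legs now have $m=m_e$. Expanding Eq.~\eqref{eq:fact}, the complete
fermionic two-loop amplitude near any of them is
\begin{equation}\label{eq:bhabha}
\cM_5^{(2,f)}=e\sqrt z\,\Bigl[\cS^{(0)}\cM_4^{(2,f)}+\cS^{(1)}\cM_4^{(1,f)}
+\cS^{(2,f)}\cM_4^{(0)}\Bigr]+O(\kappa^0).
\end{equation}
Here $\cM_4^{(1,f)}$ is the Born amplitude with one vacuum polarization insertion,
and $\cM_4^{(2,f)}$ is the fermionic two-loop Bhabha amplitude~\cite{nonrad}. The
last term is given by Eqs.~\eqref{eq:main} and~\eqref{eq:onefold}, with $\Pi$
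summed over leptons and hadrons.

For $|\Delta|\gg m_e^2$ the helicity-flip terms are suppressed by
$m_e/\sqrt{|\Delta|}$, and $Q^2\to-yv\Delta$ in $K_1$ and $K_3$. Taking $w=yv$ as
the integration variable gives, for any loop mass,
\begin{equation}
K_1=\frac1\Delta\int_0^1\frac{dw}{w}\,\Pi(w\Delta)\ln(z+\bar zw),\qquad
K_3=-\frac1\Delta\int_0^1dw\,\bar w\,\Pi(w\Delta).
\end{equation}
If $|\Delta|\gg m_f^2$ as well, we write
$K_1=-\Delta^{-1}\int_0^1dv\,(\bar z/\zeta)\,\Phi(-v\Delta)$ and use
Eq.~\eqref{eq:Phi} together with
\begin{equation}
\int_0^1dv\,\frac{\bar z}{\zeta}\,\ln^jv
=(-1)^{j+1}j!\;\Li_{j+1}\Bigl(1-\frac1z\Bigr).
\end{equation}
With $L=\ln[(-\Delta-i0)/m_f^2]$, the result is
\begin{align}
\cS^{(2,f)}\simeq\frac{\alpha^2}{6\pi^2\Delta}\Bigl\{\Bigl[
&-\Bigl(\frac{L^2}2-\frac{5L}3+\frac{28}9\Bigr)\ln z
+\Bigl(L-\frac53\Bigr)\Li_2\Bigl(1-\frac1z\Bigr)\nonumber\\
&-\Li_3\Bigl(1-\frac1z\Bigr)\Bigr]T-\Bigl(\frac L2-\frac{19}{12}\Bigr)U\Bigr\}.
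\label{eq:overlap}
\end{align}
This describes the overlap of the collinear and wide-angle regions. It is the term
to subtract when Eq.~\eqref{eq:bhabha} is combined with a wide-angle calculation in
which powers of the masses are neglected.

\section{Conclusions}\label{sec:end}

We have obtained the complete fermionic two-loop corrections to
$e^-e^+\to e^-e^+\gamma$ and $e^-e^+\to\mu^-\mu^+\gamma$ at leading power in the
collinear limit, with exact dependence on $p\cdot k/m^2$. The light-by-light
diagrams do not contribute at this power. The vacuum polarization diagrams,
including the pentagons, factorize into non-radiative amplitudes and the splitting
amplitude of Eq.~\eqref{eq:main}.

Four one-fold integrals with elementary kernels give all helicity configurations,
for emission from incoming and outgoing leptons. The same kernels serve for
hadronic corrections and for chains of any number of closed loops. The formula
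reproduces the infrared logarithm required by real soft emission, the massless
one-loop splitting amplitude, the vacuum polarization contribution to the anomalous
magnetic moment, and the electron Regge trajectory.

The results are analytic, and we have not implemented them numerically. They carry
relative corrections of order $\max(m,p_T)/\sqrt s$, up to logarithms, and do not
cover wide-angle emission. The photonic two-loop splitting amplitude remains to be
computed before the collinear limit is known completely at two loops.

\end{document}
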